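\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newcommand\defn[1]{{\bf #1}}
\newcommand\eps{\epsilon}
\newcommand\calD{\mathcal D}
\newcommand\calS{\mathcal S}
\DeclareMathOperator{\Res}{Res}

\title[Alternating sign matrices and their factors]
{Alternating sign matrices and their factors:\\ boundary statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polynomial counting alternating sign matrices by their number of $-1$s
splits into two factors, as conjectured in \cite{MRR83} and proven in
\cite{Ku96}. Han and Yang conjectured that this decomposition can be
refined by the position of the $1$ in the top row. We prove this
refinement, and show that both factors count nonintersecting lattice
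paths. In even order, the factor carrying the boundary statistic also
enumerates vertically symmetric alternating sign matrices, in two
different ways. This extends results of Razumov--Stroganov and
Fischer--Saikia from plain counting to an arbitrary weight on the $-1$s.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1983 Mills, Robbins and Rumsey \cite{MRR83} counted small alternating
sign matrices by their number of $-1$s. They found that the polynomial for
order $n$ always split into two pieces, one shared with order $n-1$ and the
other with order $n+1$. The same paper introduced a second statistic, the
position of the $1$ in the top row. Our subject is how the two interact:
the second statistic turns out to affect only one of the two pieces.

An \defn{alternating sign matrix} (ASM) is a square matrix with entries in
$\{0,\pm1\}$ whose rows and columns sum to $1$, and whose partial row and
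column sums all lie in $\{0,1\}$. Write $\mu(A)$ for the number of $-1$s
in $A$, and $f(A)$ for the column of the unique $1$ in its top row. We
study
\[
 A_n(\rho)\ :=\ \sum_{A\text{ of order }n}x^{\mu(A)}\rho^{f(A)-1},
\]
leaving the variable $x$ out of the notation. Throughout,
\[
 n=2m+\eps,\qquad \eps\in\{0,1\}.
\]

\subsection{The decomposition}
A \defn{vertically symmetric} ASM (VSASM) is one equal to its left-right
mirror image. Its order is an odd number $2m+1$ and its middle column reads
$1,-1,\ldots,1$. Give it the weight $x^{(\mu-m)/2}$, that is, one $x$ for
each $-1$ strictly left of the middle.

\begin{thm}[\cite{Ku96,Ku02}]\label{thm:Ku}
There are polynomials $B_n\in\mathbb Z[x]$, with $B_1=1$, such that
\begin{equation}\label{eq:MRR}
 A_n(1)=2^{1-\eps}B_nB_{n+1}.
\end{equation}
Moreover $B_{2m+1}$ is the total weight of the VSASMs of order $2m+1$.
\end{thm}

For example $B_2=B_3=1$, $B_4=6+x$ and $B_5=2+x$. If we now record the top
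row, the factor $B_4$ is left intact:
\[
 A_4(\rho)=(6+x)\,(1+\rho)(1+x\rho+\rho^2).
\]
Han and Yang \cite[conjecture 7.2]{HY} conjectured that the decomposition
refines by $\rho$ in every order, and checked this for $n\leq9$.
Theorems~\ref{thm:main} and~\ref{thm:sym} below prove the refinement, in our
own normalization.\footnote{Han and Yang use the weight $\rho^{f}$, and
horizontal rather than vertical symmetry. The two symmetry classes are
exchanged by transposition.}

Several things were known about $A_n(\rho)$. It has closed formul\ae\ at
$x=1$ \cite{Ze96} and at $x=2,3$ (see \cite{CP05a}). For general $x$ it has
determinant formul\ae\ \cite{BDZ12,HY}, but these do not exhibit a
factorization.

\subsection{The factors, as lattice paths}\label{ssec:paths}
A \defn{path} in $\mathbb Z^2$ takes vertical steps $(0,1)$ and diagonal
steps $(1,1)$. A vertical step ending at height $\leq0$ has weight $x$, and
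every other step has weight $1$. An \defn{$n$-family} consists of $m$
vertex-disjoint paths, whose endpoints are as follows.
\begin{itemize}
\item If $n$ is even, the $i$th path runs from $(i-1,1-i)$ to $(2i-1,i)$.
\item If $n$ is odd, the $i$th path starts at $(i-1,1-i)$ with extra weight
 $x$, or at $(i,1-i)$ with extra weight $2$. It ends at $(2i-1,i)$, or at
 $(2i,i)$ with extra weight $2$.
\end{itemize}
From now on $B_{n+1}$ denotes the total weight of the $n$-families, so that
$B_1=B_2=1$. We will prove \eqref{eq:MRR} for these polynomials, without
using theorem~\ref{thm:Ku}, so the two uses of the notation agree.

For $n\geq2$ and $0\leq e\leq(n-1)/2$, an \defn{$(n,e)$-family} is defined
in the same way, except that the last path ends at $(n-2,e)$, with no extra
weight at that end. Let $C_{n,e}$ be the total weight of the
$(n,e)$-families, and put
\[
 C_{n,n-1-e}:=C_{n,e},\qquad
 C_n(\rho):=\sum_{e=0}^{n-1}C_{n,e}\,\rho^e,\qquad C_1:=1 .
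\]

\begin{thm}\label{thm:main}
For every $n\geq1$,
\[
 A_n(\rho)=B_n\,C_n(\rho)
 \qquad\text{and}\qquad
 C_n(1)=2^{1-\eps}B_{n+1}.
\]
In particular $B_n$ divides $A_n(\rho)$ in $\mathbb Z[x,\rho]$, and the
quotient has nonnegative coefficients.
\end{thm}

\begin{ex}
At $n=4$ the first path is the single step from $(0,0)$ to $(1,1)$. The
second starts at $(1,-1)$. It reaches $(2,0)$ in one way, of weight $1$,
and reaches $(2,1)$ in two ways, of weights $1$ and $x$. So
$C_4(\rho)=1+(1+x)\rho+(1+x)\rho^2+\rho^3$, in agreement with the
factorization of $A_4(\rho)$ above.
\end{ex}

One can record the bottom row as well. Let $\ell(A)$ be the column of its
$1$, and let
$A_n(\rho,\tau):=\sum_Ax^{\mu(A)}\rho^{f(A)-1}\tau^{n-\ell(A)}$.

\begin{cor}\label{cor:two}
For $n\geq2$,
\[
 2^{\eps}(\rho-\tau)\,A_n(\rho,\tau)
 =(\rho-1)\,\tau\,C_n(\rho)C_{n-1}(\tau)
  -\rho\,(\tau-1)\,C_{n-1}(\rho)C_n(\tau).
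\]
\end{cor}

\subsection{Even order: vertically symmetric matrices}
A VSASM of order $2m+1\geq3$ has two natural boundary statistics. Its first
column contains a single $1$, in some row $g\in\{2,\ldots,2m\}$. Its second
row contains two $1$s, the left one in some column $h\in\{1,\ldots,m\}$.
Summing over these VSASMs, define
\[
 V_m(\rho):=\sum x^{(\mu-m)/2}\rho^{\,g-2},\qquad
 H_m(\rho):=\sum x^{(\mu-m)/2}\left(\rho^{\,h-1}+\rho^{\,2m-h}\right).
\]

\begin{thm}\label{thm:sym}
For every $m\geq1$,
\[
 C_{2m}(\rho)=(1+\rho)\,V_m(\rho)=H_m(\rho).
\]
Consequently
\[
 A_{2m}(\rho)=(1+\rho)\,B_{2m}\,V_m(\rho),\qquad
 A_{2m+1}(\rho)=V_m(1)\,C_{2m+1}(\rho).
\]
\end{thm}

At $x=1$ the distribution of $g$ was found by Razumov and Stroganov
\cite{RS04}. That of $h$ was conjectured by Fischer \cite{Fi09} and proven
by Fischer and Saikia \cite{FS21}. Theorem~\ref{thm:sym} says in particular
that the VSASMs with a given $h$ have total weight $C_{2m,h-1}$. This should
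be compared with the multivariate path models for VSASMs in \cite{FH},
which we do not use.

Dividing by the values at $\rho=1$ gives a probabilistic form of the
theorem.

\begin{cor}
Fix $x>0$. Choose an ASM of order $2m$ and a VSASM of order $2m+1$, each
with probability proportional to its weight. Then $f$ has the same law as
$g-1+\beta$, where $\beta\in\{0,1\}$ is an independent fair coin. Also
$\min(f,2m+1-f)$ has the same law as $h$.
\end{cor}

\subsection{Plan of the paper}
In \S\ref{sec:gen} we write the path counts as determinants
(\S\ref{ssec:det}), introduce a space $\calS_n$ of Laurent polynomials
(\S\ref{ssec:space}), and characterize $C_n$ up to scale by a vanishing
condition in that space (\S\ref{ssec:adm}). No ASMs appear in that section.
In \S\ref{sec:proofs} we use two partition functions of the six-vertex model
to show that $A_n$, $(1+\rho)V_m$ and $H_m$ all satisfy this condition. It
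then only remains to compare scalars (\S\ref{ssec:mainthms}).

Some of the ingredients have a history. Making a single line of the
six-vertex model inhomogeneous is the method of
\cite{Ze96,St06,RS04,CP05a}, and \cite{St06} determines a refined
enumeration from a high order of vanishing, at $x=1$. Splitting by parity is
the mechanism behind \cite{Ku96}. Binomial determinants for the unrefined
factors $B_n$ go back to \cite{MRR87}.

\section{The general construction}\label{sec:gen}

All our theorems are polynomial identities in $x$, so we may and do fix a
real number $0<x<4$. In this section $n\geq2$.

\subsection{Determinants}\label{ssec:det}
For $i,k\geq1$ and $e\geq0$, define polynomials in a variable $w$, and
linear functionals on such polynomials, by
\begin{align*}
 q_k&:=(x+2w)^{\eps}(xw+w^2)^{k-1},\\
 L_i(q)&:=[w^{2i-1+\eps}]\ (2+w)^{\eps}(1+w)^i\,q,\\
 M_e(q)&:=[w^{n-2}]\ (1+w)^e\,q .
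\end{align*}
The $q_k$ and $L_i$ depend on $n$ only through $\eps$. The polynomial $q_m$
has degree $n-2$ and leading coefficient $2^\eps$. Let
\[
 q^*:=\det\begin{pmatrix}
 L_1(q_1)&\cdots&L_1(q_m)\\
 \vdots&&\vdots\\
 L_{m-1}(q_1)&\cdots&L_{m-1}(q_m)\\
 q_1&\cdots&q_m
 \end{pmatrix}.
\]

\begin{lem}\label{lem:LGV}
We have $L_m(q^*)=\det\big(L_i(q_k)\big)_{i,k=1}^m=B_{n+1}>0$, and
$M_e(q^*)=C_{n,e}$ for $0\leq e\leq(n-1)/2$.
\end{lem}

\begin{proof}
For $k,i\geq0$, the total weight of the paths from $(a,-k)$ to $(b,i)$ is
\[
 [w^b]\ w^a(x+w)^k(1+w)^i .
\]
Hence $L_i(q_k)$ is the total weight of paths from the $k$th starting point
to the $i$th endpoint of \S\ref{ssec:paths}, summed over the choices when
$n$ is odd. Likewise $M_e(q_k)$ is the total weight of paths from the $k$th
starting point to $(n-2,e)$.

Expand the determinants multilinearly over these choices and apply the
Lindstr\"om--Gessel--Viennot lemma \cite{Li73,GV85}. We must check that a
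vertex-disjoint family can only join the $i$th starting point to the $i$th
endpoint. The difference between the abscissas of two paths changes by at
most $1$ at each step. So of two disjoint paths, one lies to the right of
the other at all their common heights. Every path meets height $0$, so it
suffices to show that this left-right order agrees both with the order of
the starting points and with the order of the endpoints.

Let $i<i'$. At height $1-i$, a path from the $i'$th starting point has
abscissa at least $i'-1\geq i$, and the $i$th starting point has abscissa at
most $i$. At height $i$, a path to the $i'$th endpoint has abscissa at least
$i+i'-1\geq2i$, and the $i$th endpoint has abscissa at most $2i$.

It remains to compare the special endpoint $(n-2,e)$ with the $i$th
endpoint, for $i\leq m-1$. If $e\leq i$, a path to the $i$th endpoint has
abscissa at most $2i-1+\eps<n-2$ at height $e$. If $e>i$, then at height $i$
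a path to $(n-2,e)$ has abscissa at least $n-2-e+i$. This is at least
$2i-1+\eps$, because $e\leq m$.

Finally $B_{n+1}>0$, because an $n$-family exists. Let its $i$th path go
diagonally from $(i-1,1-i)$ to $(2i-2,0)$, then vertically to $(2i-2,i-1)$,
then diagonally to $(2i-1,i)$.
\end{proof}

\subsection{The space $\calS_n$}\label{ssec:space}
Put $\rho=1+w$. For a Laurent polynomial $F$ in $\rho$, write
$\overline F(\rho):=F(\rho^{-1})$. Define
\[
 \xi:=\rho+\rho^{-1}-2=\frac{w^2}{1+w},\qquad
 \phi:=\xi+x,\qquad
 \calD:=\phi\,\rho\frac{d}{d\rho},\qquad
 G_j:=\phi^{-1}\calD^j\phi .
\]
Each $G_j$ is a Laurent polynomial. Since $\overline\phi=\phi$ and
$\overline{\calD F}=-\calD\overline F$, we have $\overline{G_j}=(-1)^jG_j$.
Let
\[
 \calS_n:=\operatorname{span}_{\mathbb R}
 \{G_j\ :\ 0\leq j\leq n-1,\ \ j\equiv n-1\bmod 2\}.
\]

\begin{lem}\label{lem:space}
The elements of $\calS_n$ are exactly the Laurent polynomials
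\begin{equation}\label{eq:F}
 F=\eps\gamma+\rho q+(-1)^{n-1}\,\overline{\rho q},
 \qquad\gamma\in\mathbb R,\quad
 q\in\operatorname{span}(q_1,\ldots,q_m).
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma$ be the involution $\rho\mapsto2-x-\rho$ of $\mathbb R[\rho]$,
that is, $w\mapsto-x-w$. On polynomials
$\calD=(\rho^2+(x-2)\rho+1)\,d/d\rho$. The quadratic is $\sigma$-invariant,
so $\calD$ anticommutes with $\sigma$. It also raises the degree of a
nonconstant polynomial by exactly one.

The polynomial $u_0:=\rho+(x-2)/2$ satisfies $\sigma u_0=-u_0$. Therefore
$u_j:=\calD^ju_0$ has degree $j+1$ and satisfies
$\sigma u_j=(-1)^{j+1}u_j$. From $\phi=u_0+\overline{u_0}$ we get
$\calD^j\phi=u_j+(-1)^j\overline{u_j}$. So $G_0=1$, and for $j\geq1$,
\[
 G_j=\rho\frac d{d\rho}\,\calD^{j-1}\phi
    =\rho u_{j-1}'+(-1)^j\,\overline{\rho u'_{j-1}} .
\]
Here $u'_{j-1}$ has degree $j-1$, and
$\sigma u'_{j-1}=(-1)^{j-1}u'_{j-1}$.

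As $j$ runs over the positive integers at most $n-1$ and congruent to $n-1$
modulo $2$, the $u'_{j-1}$ therefore form a basis of the polynomials $q$ of
degree at most $n-2$ with $\sigma q=(-1)^\eps q$. So do $q_1,\ldots,q_m$.
The constant $G_0$ is among the generators of $\calS_n$ exactly when
$\eps=1$.
\end{proof}

The functionals $L_i$ are the Taylor coefficients of these elements at
$\rho=1$, in the coordinate $\xi$.

\begin{lem}\label{lem:taylor}
If $F$ is given by \eqref{eq:F}, then
\[
 F=\begin{cases}
 (\rho-\rho^{-1})\sum_{i\geq1}L_i(q)\,\xi^{i-1}&\text{if $n$ is even},\\[1mm]
 F(1)+\sum_{i\geq1}L_i(q)\,\xi^{i}&\text{if $n$ is odd}.
 \end{cases}
\]
\end{lem}

\begin{proof}
All residues are taken at $w=0$. Since $\xi$ has a double zero there,
$\Res\xi^{-1}d\xi=2$. Residues are unchanged by the involution
$\rho\mapsto\rho^{-1}$, which fixes $\xi$ and negates $d\rho/\rho$. Note
also that
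\[
 d\xi=(\rho-\rho^{-1})\frac{d\rho}{\rho}=\frac{w(2+w)}{(1+w)^2}\,dw .
\]

If $n$ is even then $\overline F=-F$, so $F=(\rho-\rho^{-1})K(\xi)$ for a
polynomial $K$. Then
\[
 [\xi^{i-1}]K=\tfrac12\Res F\,\xi^{-i}\frac{d\rho}\rho
 =\Res\rho q\,\xi^{-i}\frac{d\rho}\rho
 =[w^{2i-1}]\,(1+w)^iq .
\]
If $n$ is odd then $\overline F=F$, so $F$ is a polynomial in $\xi$. For
$i\geq1$,
\[
 [\xi^i]F=\tfrac12\Res F\,\xi^{-i-1}d\xi
 =\Res\rho q\,\xi^{-i-1}d\xi
 =[w^{2i}]\,(2+w)(1+w)^iq .\qedhere
\]
\end{proof}

\subsection{Admissible polynomials}\label{ssec:adm}
Call a Laurent polynomial $P(\rho)$ \defn{$n$-admissible} if
\[
 (1-\rho^{-1})^{n-1}P\ \in\ \calS_n .
\]

\begin{prop}\label{prop:key}
The $n$-admissible Laurent polynomials are exactly the scalar multiples of
$C_n$. Moreover
\begin{equation}\label{eq:values}
 C_n(0)=2^{\eps}B_{n-1},\qquad C_n(1)=2^{1-\eps}B_{n+1}.
\end{equation}
\end{prop}

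\begin{proof}
We are looking for the $F\in\calS_n$ that vanish to order at least $n-1$ at
$\rho=1$. Write $F$ as in \eqref{eq:F}. By lemma~\ref{lem:taylor}, the
conditions are
\[
 L_1(q)=\cdots=L_{m-1}(q)=0,
\]
together with $F(1)=0$ when $n$ is odd. That last condition determines
$\gamma$ from $q$. The determinant of $(L_i(q_k))_{i,k=1}^{m-1}$ is
$B_{n-1}$, which is positive by lemma~\ref{lem:LGV} (or equals $1$ if
$m=1$). So $q^*\neq0$, and the solutions $q$ are the multiples of $q^*$.

Let $F$ correspond to $q^*$, and put $P:=(1-\rho^{-1})^{-(n-1)}F$. We show
that $P=C_n$. From $\overline F=(-1)^{n-1}F$ we get
$\overline P=\rho^{-(n-1)}P$. Also $F$, and hence $P$, has degree at most
$n-1$. So $P$ is a polynomial, and its coefficients of $\rho^e$ and
$\rho^{n-1-e}$ are equal.

Now expand $P$ at $\rho=\infty$. The terms $\eps\gamma$ and
$\overline{\rho q^*}$ of $F$ contribute only to nonpositive powers of
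$\rho$. So for $0\leq e\leq n-2$,
\[
 [\rho^{n-1-e}]\,P
 =[\rho^{-1}]\ \frac{\rho^{e}q^*}{(\rho-1)^{n-1}}
 =[w^{n-2}]\,(1+w)^eq^*
 =M_e(q^*).
\]
The second equality holds because this rational function has no finite pole
other than $\rho=1$. By lemma~\ref{lem:LGV}, $P=C_n$.

Among $q_1,\ldots,q_m$, only $q_m$ has degree as large as $n-2$. This gives
$C_n(0)=M_0(q^*)=2^\eps B_{n-1}$. Finally, lemma~\ref{lem:taylor} gives
$F=2^{1-\eps}L_m(q^*)\,w^{n-1}+O(w^n)$, so $C_n(1)=2^{1-\eps}B_{n+1}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The required input: two partition functions}\label{ssec:6V}
Choose $0<\eta<\pi/2$ with $x=4\cos^2\eta$, and set
\[
 a(t):=\sin(\eta+t),\qquad b(t):=\sin(\eta-t),\qquad c:=\sin2\eta,
\]
\[
 D(t):=a(t)b(t)=\sin^2\eta-\sin^2t,\qquad\varphi(t):=c/D(t).
\]
Consider a matrix with entries in $\{0,\pm1\}$ whose partial row sums (from
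the left) and partial column sums (from the top) lie in $\{0,1\}$. Suppose
that each entry has been given a \defn{spectral parameter} $t$. A nonzero
entry has \defn{vertex weight} $c$. A zero entry has vertex weight $a(t)$ if
the sum of the entries to its left equals the sum of the entries above it,
and $b(t)$ otherwise.

We quote two consequences of the Yang--Baxter equation. The second also uses
the reflection equation.

\begin{thm}[\cite{Iz87}; see also \cite{Ku96}]\label{thm:IK}
Give the entry $(i,j)$ the spectral parameter $\lambda_i-\nu_j$. The sum,
over ASMs of order $n$, of the product of the vertex weights is
\[
 \frac{\prod_{i,j}D(\lambda_i-\nu_j)}
      {\prod_{i<j}\sin(\lambda_i-\lambda_j)\sin(\nu_j-\nu_i)}\
 \det\big(\varphi(\lambda_i-\nu_j)\big)_{i,j=1}^n .
\]
\end{thm}

A \defn{U-turn matrix} is a $2m\times m$ matrix of the above kind in which
every column sums to $1$, and in which, for each $k$, rows $2k-1$ and $2k$
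have sums $(1,0)$ or $(0,1)$. We call these two sums the \defn{type} of the
$k$th pair of rows.

\begin{thm}[\cite{Ts98}; in this form \cite{Ku02}]\label{thm:U}
Give the entries $(2k-1,j)$ and $(2k,j)$ the spectral parameters
$\lambda_k-\nu_j$ and $-\lambda_k-\nu_j$ respectively. Give the $k$th pair
of rows the extra weight $\sin(\zeta+\eta+\lambda_k)$ if its type is
$(1,0)$, and $\sin(\zeta-\eta-\lambda_k)$ if its type is $(0,1)$. Put
$E(\lambda,\nu):=D(\lambda-\nu)D(\lambda+\nu)$. The total weight of the
U-turn matrices is
\[
 \frac{\prod_k\sin(2\eta+2\lambda_k)\sin(\zeta+\nu_k)\
       \prod_{k,j}E(\lambda_k,\nu_j)}
      {\prod_{k<l}(\sin^2\lambda_l-\sin^2\lambda_k)
                  (\sin^2\nu_l-\sin^2\nu_k)}\
 \det\left(\frac c{E(\lambda_k,\nu_j)}\right)_{k,j=1}^m .
\]
\end{thm}

Take a VSASM of order $2m+1$, and keep rows $2,\ldots,2m+1$ of its first $m$
columns. (The discarded part of the top row is zero.) This is a bijection
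onto the U-turn matrices whose pairs all have type $(1,0)$. Under it, the
exponent $(\mu-m)/2$ becomes the number of $-1$s.

\subsection{Consequences}\label{ssec:conseq}
We will send all the parameters $\lambda_i,\nu_j$ to $0$ except one, which
will be $\pm t$ for a small $t\neq0$. Write $a,b,D,\varphi$ for the values
at $t$, and put
\[
 \rho:=a/b .
\]
The addition formul\ae\ give $a-b=2\cos\eta\sin t$ and
$a+b=2\sin\eta\cos t$. They also give $a^2+b^2+(x-2)ab=c^2$ and
$d\rho/dt=c/b^2$. Hence
\begin{equation}\label{eq:dict}
 \frac{\sin t}{a}=\frac{1-\rho^{-1}}{2\cos\eta},\qquad
 \frac{\cos t}{b}=\frac{1+\rho}{2\sin\eta},\qquad
 \varphi=\frac\phi c,\qquad
 \frac d{dt}=\frac{\calD}c .
\end{equation}
In particular $D\,\varphi^{(j)}=c^{1-j}G_j$.

Below, $\doteq$ denotes equality up to a nonzero factor independent of $t$.
An entry with spectral parameter $0$ has vertex weight $c$ or $\sin\eta$.
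Raising the number of $-1$s by one raises the number of nonzero entries by
two, so it multiplies the weight by $c^2/\sin^2\eta=x$.

\begin{prop}\label{prop:A}
For $n\geq2$, the polynomial $A_n$ is $n$-admissible.
\end{prop}

\begin{proof}
In theorem~\ref{thm:IK} take $\lambda_1=t$, and send the other parameters to
$0$. The top row has vertex weight $a^{f-1}c\,b^{n-f}$, so the sum is
$\doteq b^{n-1}A_n(\rho)$.

On the other side, divide the determinant by the factors of the denominator
that tend to zero. In the limit we obtain a determinant whose first row is
$\big((-1)^j\varphi^{(j)}(t)/j!\big)_{j=0}^{n-1}$ and whose other rows do
not depend on $t$. Thus
\[
 b^{n-1}A_n(\rho)=\frac{D^n}{\sin^{n-1}t}\,\Phi,
 \qquad\Phi\in\operatorname{span}(\varphi,\varphi',\ldots,\varphi^{(n-1)}).
\]
By \eqref{eq:dict}, the Laurent polynomial
$F:=(1-\rho^{-1})^{n-1}A_n\doteq D\Phi$ is a linear combination of
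$G_0,\ldots,G_{n-1}$.

Reflecting ASMs left to right gives $\overline{A_n}=\rho^{-(n-1)}A_n$, so
$\overline F=(-1)^{n-1}F$. The terms $G_j$ of the other parity therefore sum
to zero, and $F\in\calS_n$.
\end{proof}

\begin{prop}\label{prop:V}
For $m\geq1$, the polynomials $(1+\rho)V_m$ and $H_m$ are $2m$-admissible.
\end{prop}

\begin{proof}
In theorem~\ref{thm:U} take $\zeta=\eta$. A pair of rows with $\lambda_k=0$
then has extra weight $c$ if its type is $(1,0)$, and $0$ otherwise.

We first evaluate the determinant side. Its entries are
\[
 \frac c{E(\lambda,\nu)}
 =\frac{\varphi(\nu+\lambda)-\varphi(\nu-\lambda)}{\sin2\lambda\,\sin2\nu},
\]
a function that is symmetric in $\lambda,\nu$ and even in each. Set one of
the two variables to $\pm t$ and expand in powers of $\sin^2$ of the other.
The coefficient of the $k$th power is $1/\sin2t$ times a linear combination
of $\varphi',\varphi''',\ldots,\varphi^{(2k+1)}$.

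Now let one parameter be $\pm t$, and send the others to $0$. Only the
powers $k\leq m-1$ occur in the limit of the determinant. So the total
weight is
\begin{equation}\label{eq:Ulimit}
 \kappa\,\frac{D^{2m}}{\sin^{2m-1}t\,\cos t}\,\Phi,\qquad
 \Phi\in\operatorname{span}(\varphi',\varphi''',\ldots,\varphi^{(2m-1)}),
\end{equation}
where $\kappa=b$ if the exceptional parameter is $\nu_1=-t$, and
$\kappa=\sin(2\eta+2t)$ if it is $\lambda_m=t$. In both cases
$D\Phi\in\calS_{2m}$.

\smallskip\noindent
{\em The first column.} Take $\nu_1=-t$. Only the U-turn matrices that come
from VSASMs contribute. The first column has vertex weight
$a^{g-2}c\,b^{2m+1-g}$, so the total weight is $\doteq b^{2m-1}V_m(\rho)$.
Comparing with \eqref{eq:Ulimit} and using \eqref{eq:dict},
\[
 D\Phi\doteq\left(\frac{\sin t}a\right)^{2m-1}\frac{\cos t}b\,V_m
 \doteq(1-\rho^{-1})^{2m-1}(1+\rho)V_m .
\]

\smallskip\noindent
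{\em The last pair of rows.} Take $\lambda_m=t$. The first $m-1$ pairs have
type $(1,0)$. After them, exactly one column has partial sum $0$; call it
column $j$. We compute the total weight $\Omega_j$ of the ways to complete
such a matrix. The last row has no $-1$, and its spectral parameter $-t$
exchanges the roles of $a$ and $b$. There are three possibilities.
\begin{enumerate}
\item Row $2m-1$ has a single $1$, in column $j$, and row $2m$ is zero.
 The weight is $\sin(2\eta+t)\,c\,a^{2m-j}b^{j-1}$.
\item Row $2m-1$ is zero, and row $2m$ has its $1$ in column $j$.
 The weight is $-\sin t\;c\,a^{j}b^{2m-1-j}$.
\item For some $l>j$, row $2m-1$ has a $1$ in column $j$ and a $-1$ in
 column $l$, and row $2m$ has its $1$ in column $l$.
 The weight is $-\sin t\;c^3a^{2l-j-2}b^{2m-2l+j-1}$.
\end{enumerate}
Sum the geometric series over $j<l\leq m$, using
$b^2(\rho^2-1)=c\sin2t$. This gives
\begin{align*}
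 \frac{\Omega_j}{c\,b^{2m-1}}
 &=\sin(2\eta+t)\,\rho^{2m-j}
   -\sin t\left(\rho^j+\frac c{\sin2t}\,(\rho^{2m-j}-\rho^j)\right)\\
 &=\frac{\sin(2\eta+2t)}{2\cos t}\,\rho^{2m-j}
   +\frac{\sin2\eta-\sin2t}{2\cos t}\,\rho^j\\
 &=\frac{\sin(2\eta+2t)}{2\cos t}\left(\rho^{2m-j}+\rho^{j-1}\right).
\end{align*}
The last step uses $\sin2\eta-\sin2t=2b\cos(\eta+t)=\sin(2\eta+2t)/\rho$.

Completion (1) adds no $-1$s. It identifies the possible choices of the
first $2m-2$ rows with the VSASMs whose next-to-last row has its left $1$ in
column $j$. Turned upside down, these are the VSASMs with $h=j$. So the
total weight is
\[
 \doteq\ b^{2m-1}\,\frac{\sin(2\eta+2t)}{\cos t}\,H_m(\rho).
\]
Comparing with \eqref{eq:Ulimit} gives
$D\Phi\doteq(1-\rho^{-1})^{2m-1}H_m$.
\end{proof}

\subsection{Main theorems}\label{ssec:mainthms}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Both statements are clear for $n=1$. For $n\geq2$ the value of $C_n(1)$ is
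given in \eqref{eq:values}. By propositions~\ref{prop:key}
and~\ref{prop:A}, $A_n$ is a scalar multiple of $C_n$. We find the scalar by
induction, at $\rho=0$.

If an ASM has a $1$ in its top left corner, then the rest of its first row
and column is zero, and what remains is an arbitrary ASM of order $n-1$.
Hence
\[
 A_n(0)=A_{n-1}(1)=B_{n-1}C_{n-1}(1)=2^{\eps}B_{n-1}B_n=B_n\,C_n(0).
\]
Since $C_n(0)\neq0$, the scalar is $B_n$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sym}]
By propositions~\ref{prop:key} and~\ref{prop:V}, $(1+\rho)V_m$ and $H_m$ are
scalar multiples of $C_{2m}$. They agree at $\rho=1$, so they are equal. For
$m=1$ all three polynomials are $1+\rho$.

Let $m\geq2$. If $g=2$, then the U-turn matrix has a $1$ in its top left
corner and no other nonzero entry in its first column or first two rows.
Deleting these leaves the U-turn matrix of an arbitrary VSASM of order
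$2m-1$. By induction and \eqref{eq:values},
\[
 V_m(0)=V_{m-1}(1)=\tfrac12C_{2m-2}(1)=B_{2m-1}=C_{2m}(0).
\]
So the scalar is $1$. In particular $V_m(1)=B_{2m+1}$, and the two formul\ae\
for $A_{2m}$ and $A_{2m+1}$ follow from theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:two}]
Colomo and Pronko \cite{CP05b} (see \cite{BDZ13} for this form) proved that
\[
 (\rho-\tau)\,A_n(\rho,\tau)\,A_{n-1}(1)
 =(\rho-1)\,\tau\,A_n(\rho)A_{n-1}(\tau)
  -\rho\,(\tau-1)\,A_{n-1}(\rho)A_n(\tau).
\]
Substitute theorem~\ref{thm:main}, use $A_{n-1}(1)=2^\eps B_{n-1}B_n$, and
cancel $B_{n-1}B_n$.
\end{proof}

\appendix
\section{The factors for $n\leq6$}
The coefficients not listed are given by $C_{n,e}=C_{n,n-1-e}$.
\[
\begin{array}{c|l|l|l|l}
 n&B_n&C_{n,0}&C_{n,1}&C_{n,2}\\\hline
 2&1&1&&\\
 3&1&2&2+x&\\
 4&6+x&1&1+x&\\
 5&2+x&12+2x&12+20x+3x^2&12+26x+6x^2+x^3\\
 6&60+70x+12x^2+x^3&2+x&2+5x+2x^2&2+7x+4x^2+x^3
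\end{array}
\]
At $x=1$ the last two rows give $3\cdot(14,35,45)=(42,105,135)$ and
$143\cdot(3,9,14)=(429,1287,2002)$, the refined ASM numbers of \cite{Ze96}.

\end{document}
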